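# On the Iwasawa Invariants of Elliptic Curves over Totally Real Fields

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Let $F$ be a totally real field of degree $d$, and let $p$ be an odd prime that is unramified in $F$. Let $E$ be a modular elliptic curve over $F$ with good ordinary reduction at every prime above $p$. Write $F_\infty$ for the cyclotomic $\mathbb Z_p$-extension of $F$, and put $\Gamma=\mathrm{Gal}(F_\infty/F)$ and $\Lambda=\mathbb Z_p[[\Gamma]]$.

Every nonzero element of $\Lambda\otimes\mathbb Q_p$ is the product of a power $p^\mu$, a unit, and a distinguished polynomial of some degree $\lambda$. For the characteristic power series of the dual of $\mathrm{Sel}_E(F_\infty)_p$, these numbers are denoted $\mu_E^{\rm alg}$ and $\lambda_E^{\rm alg}$. For the $p$-adic L-function $\mathscr L(E)$, they are denoted $\mu_E^{\rm anal}$ and $\lambda_E^{\rm anal}$. We normalize $\mathscr L(E)$ by the canonical period, which comes from the integral cohomology of a Hilbert modular variety and is defined in section 3. We set $\mu_E^{\rm alg}=\infty$ if the Selmer group is not $\Lambda$-cotorsion, and $\mu_E^{\rm anal}=\infty$ if $\mathscr L(E)=0$. For $F\ne\mathbb Q$, neither possibility has been excluded in general.

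Classical invariants will also appear. Let $\theta$ be a totally odd character of $G_F$ of order prime to $p$, and let $F_\theta$ be the field it cuts out. Denote by $\lambda_\theta,\mu_\theta$ the invariants of the $\theta$-part of the unramified Iwasawa module of $F_\theta F_\infty$. Iwasawa conjectured that $\mu_\theta=0$. Ferrero and Washington [FW79] proved this when $F_\theta$ is abelian over $\mathbb Q$.

We are concerned with the case where $E[p]$ is reducible. The earlier results are as follows.

**A.** Suppose that $F=\mathbb Q$ and that $E[p]$ has a composition factor of order $p$ which is odd and unramified at $p$. Greenberg and Vatsal [GV00, Theorem 1.3] proved that both $\mu$-invariants vanish and that the two $\lambda$-invariants agree.

**B.** Over $\mathbb Q$, the main conjecture at Eisenstein primes has since been obtained without the parity condition by Castella, Grossi and Skinner [CGS25]; see also Keller and Yin [KY24]. Several recent preprints treat the vanishing of $\mu$: Lin and Yin [LY26] at Eisenstein primes, He and Yan [HY26] for $p\le3$, and Geng and Zhai [GZ26] and Paşol and Ţurcaş [PT26] for large $p$. All of this work concerns modular forms over $\mathbb Q$.

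**C.** For $F\neq\mathbb Q$, the closest work known to us is that of Hirano [Hir17a, Hir17b], who extends **A** to Hilbert modular forms when $p\ge d+2$. He assumes that $F$ has narrow class number one, and he imposes conditions on the level. He also assumes that the Eisenstein parts of two integral cohomology groups are torsion-free: $H^d$ of the boundary, and $H_c^{d+1}$.

We prove the analogue of **A** for $p\ge d+2$ with no hypothesis on the class number, on the conductor away from $p$, or on torsion in cohomology. We also show that the vanishing of either $\mu$-invariant is equivalent to Iwasawa's conjecture for a single character. Let $s_E$ be the number of primes of $F_\infty$ at which $E$ has split multiplicative reduction.

**Theorem (1.1)** *Let $E$, $F$, $p$ be as above, with $2\le d\le p-2$. Suppose that $E$ has an $F$-isogeny of degree $p$ whose kernel is either totally odd and unramified at all primes above $p$, or totally even and ramified at all of them. Let $\psi$ be the Teichmüller lift of the totally odd composition factor of $E[p]$. Then $\mathscr L(E)\in\Lambda$, and*

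$$\mu_E^{\rm alg}=0\iff\mu_E^{\rm anal}=0\iff\mu_\psi=0 .$$

*If these conditions hold, as they do whenever $F_\psi$ is abelian over $\mathbb Q$, then*

$$\lambda_E^{\rm alg}=\lambda_E^{\rm anal}=2\lambda_\psi+s_E .$$

The bound on $d$ holds for every real quadratic or totally real cubic field once $p\ge5$. For $d=1$, the inequality $d\le p-2$ says only that $p$ is odd, as in **A**.

Theorem (1.1) comes from a statement about modular forms. Let $\omega$ be the Teichmüller character.

**Theorem (1.2)** *Assume that $p$ is unramified in $F$ and that $2\le d\le p-2$. Let $f$ be a Hilbert newform over $F$ of parallel weight $2$, of level prime to $p$ and of any character, which is ordinary at all primes above $p$. Suppose that its residual representation has composition factors $\psi_1$ and $\psi_2\omega$, where $\psi_1,\psi_2$ are totally odd, unramified above $p$, and of order prime to $p$. Then $\mathscr L(f)$ is integral, and*

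$$\mu_f^{\rm alg}=0\iff\mu_f^{\rm anal}=0\iff\mu_{\psi_1}=\mu_{\psi_2^{-1}}=0 .$$

*If these conditions hold, then $\lambda_f^{\rm alg}=\lambda_f^{\rm anal}$. Any Galois-stable lattice may be used to define the Selmer group.*

Twisting gives results over fields of unbounded degree. For an abelian extension $F'/F$, we take $\mathscr L(E/F')$ to be the product of the $p$-adic L-functions of the twists of $E$ by the characters of $\mathrm{Gal}(F'/F)$.

**Corollary (1.3)** *In the setting of Theorem (1.1), let $F'/F$ be a totally real abelian extension, unramified above $p$. Assume that the classical $\mu$-invariant of $F'F_\psi$ is zero. Then both $\mu$-invariants of $E/F'$ vanish, and its two $\lambda$-invariants are equal.*

By [FW79] and [Iwa73], the assumption holds if $F'F_\psi$ is a Galois $p$-extension of an abelian number field. We also obtain an analogue of Rohrlich's nonvanishing theorem for these curves.

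**Corollary (1.4)** *In the setting of Theorem (1.1), suppose that $\mu_\psi=0$. Then $L(E/F,\rho,1)\ne0$ for every character $\rho$ of $\Gamma$ of order $p^m>1$ with $(p-1)p^{m-1}>2\lambda_\psi+s_E$.*

For a family of examples, let $p=5$ and let $F$ be any real quadratic field in which $5$ is unramified. The curve

$$J_b:\ y^2+(1-b)xy-by=x^3-bx^2,\qquad b\in\mathcal O_F,$$

has discriminant $b^5(b^2-11b-1)$ and a point of order $5$. It is modular by [FLS15]. It has good ordinary reduction above $5$ if $b(b-3)$ is prime to $5$. In that case, all the conclusions of Theorem (1.1) hold unconditionally for its twist by any imaginary quadratic field of discriminant prime to $5$.

For instance, take $F=\mathbb Q(\sqrt3)$, which has narrow class number $2$. Take $b=2+\sqrt3$, and let $E$ be the twist of $J_b$ by $\mathbb Q(i)$. Its conductor is a single prime of norm $109$, so $E$ does not come from $\mathbb Q$. The reduction at that prime is nonsplit, so $s_E=0$. The fields $\mathbb Q(i)$ and $\mathbb Q(\sqrt{-3})$ have $5$-adic $\lambda$-invariants $1$ and $0$, so $\lambda_\psi=1$. Thus both $\mu$-invariants are $0$ and both $\lambda$-invariants are $2$.

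One would like Theorem (1.1) for every totally real field and every odd prime, and we have not achieved this. The bound $d\le p-2$ is needed for the integral comparison theorem behind Proposition (3.3). Nor do we obtain the main conjecture over $F$, which would require in addition a divisibility like Kato's. We do not compare the canonical period with the Néron periods, but the $\lambda$-invariants do not depend on the period.

We now outline the proof. As in [GV00], one removes the Euler factors at the bad primes and compares each side with its counterpart for the two characters. The algebraic comparison, in section 2, is a direct adaptation of their argument.

On the analytic side we have a congruence between the $q$-expansions of a cusp form and an Eisenstein series, and we need a congruence between their L-values. Over $\mathbb Q$ this is supplied by a multiplicity-one theorem, which is not available over $F$. The idea of using Fontaine–Laffaille theory in its place is Hirano's; for irreducible representations over $\mathbb Q$ it goes back to Faltings and Jordan [FJ95].

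Two observations remove the extra hypotheses. First, exactness of the Fontaine–Laffaille functor already gives a congruence in the ordinary cohomology of the open variety modulo torsion, with the period of the newform itself (Proposition (3.3)). Such a congruence does not immediately control L-values, because they are integrals over noncompact cycles. Second, when the twisting character is sufficiently ramified, these cycles can be closed up with $p$-integral coefficients, without changing the integrals (Proposition (3.5)). Sufficiently ramified characters are enough to determine a power series modulo $p$.

## 2 Non-primitive Selmer groups

In this section $F$ is a totally real field of any degree in which $p$ is unramified. Let $\mathcal O$ be the ring of integers of a finite extension $K$ of $\mathbb Q_p$, with uniformizer $\pi$ and residue field $k$. From now on $\Lambda=\mathcal O[[\Gamma]]$. For an ideal $\mathfrak a$ prime to $p$, let $\gamma_{\mathfrak a}\in\Gamma$ be its Artin symbol.

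Let $A=V/T$, where $V$ is a representation of $G_F$ over $K$, ramified at finitely many primes, and $T$ is a stable lattice. Put $A^*=\mathrm{Hom}(T,\mu_{p^\infty})$. We assume the following.

1. Every complex conjugation has the eigenvalue $-1$ on $V$ with the same multiplicity $r$.
2. For each $v\mid p$, we are given an unramified $G_{F_v}$-quotient $D_v$ of $A$, coming from an $r$-dimensional quotient of $V$.
3. $H^0(F,A[\pi])=H^0(F,A^*[\pi])=0$.

Choose a finite set of rational primes, not containing $p$, outside of which $F$ and $V$ are unramified away from $p$. Let $\Sigma$ be the set of primes of $F$ above these. Let $\mathcal G$ be the Galois group over $F_\infty$ of the maximal extension unramified outside $\Sigma$, $p$ and $\infty$.

For $v\mid p$, let $I_v$ be the inertia group at the unique prime of $F_\infty$ above $v$. Define

$$\mathcal H_p(A)=\mathrm{im}\Big(\prod_{v\mid p}H^1(F_{\infty,v},A)\to\prod_{v\mid p}H^1(I_v,D_v)\Big),\qquad S_A^\Sigma=\ker\big(H^1(\mathcal G,A)\to\mathcal H_p(A)\big).$$

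The group $\mathcal H_p(A)$ is divisible, since $F_{\infty,v}$ has $p$-cohomological dimension $1$. The Selmer group $S_A$ consists of the classes in $S_A^\Sigma$ that are locally trivial above $\Sigma$. We write $\lambda(S_A)$ and $\mu(S_A)$ for the invariants of its dual. For $A=E[p^\infty]$, this group is $\mathrm{Sel}_E(F_\infty)_p$ by [Gre99, section 2]. Finally, put

$$S^\Sigma_{A[\pi]}=\ker\Big(H^1(\mathcal G,A[\pi])\to\prod_{v\mid p}H^1(I_v,D_v[\pi])\Big),$$

$$\mathscr P(A)=\prod_{\mathfrak q\in\Sigma}\det\big(1-N\mathfrak q^{-1}\gamma_{\mathfrak q}\,\mathrm{Frob}_{\mathfrak q}\mid V_{I_{\mathfrak q}}\big)\in\Lambda .$$

The element $\mathscr P(A)$ is not divisible by $\pi$.

**Proposition (2.1) (Greenberg–Vatsal)** *The group $S^\Sigma_{A[\pi]}$ is finite if and only if $S_A$ is cotorsion with $\mu(S_A)=0$. In that case $H^2(\mathcal G,A)=0$, the map $H^1(\mathcal G,A)\to\mathcal H_p(A)$ is onto, $S_A^\Sigma$ is divisible, and*

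$$\dim_kS^\Sigma_{A[\pi]}=\lambda(S_A)+\lambda(\mathscr P(A)).$$

*Proof.* Section 2 of [GV00] treats representations of $G_{\mathbb Q}$ of any dimension, and we apply it to $\mathrm{Ind}_F^{\mathbb Q}A$. Complex conjugation has the eigenvalue $-1$ on this module with multiplicity $dr$. The $D_v$ induce a $G_{\mathbb Q_p}$-quotient of the same corank. That quotient is unramified, because $p$ is unramified in $F$.

Shapiro's lemma identifies the groups defined there with ours, and Euler factors are inductive. The assertions are then (2.1), (2.3), (2.4), (2.5) and (2.8) of [GV00], together with the paragraph preceding their (2.1). ∎

Let $\psi_1,\psi_2$ be totally odd characters of order prime to $p$, unramified above $p$. We apply the proposition to three modules:

- $A_1=(K/\mathcal O)(\psi_1)$, with $D_v=A_1$;
- $A_2=\mu_{p^\infty}\otimes\mathcal O(\psi_2)$, with $D_v=0$;
- a module $A$ of corank $2$, with $r=1$, such that $A[\pi]$ has composition factors $A_1[\pi]$ and $A_2[\pi]$.

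Condition 3 holds for all three, since each character that occurs is either odd or ramified above $p$.

The group $S_{A_1}$ is dual to the $\psi_1$-part of the unramified Iwasawa module. Up to a twist, $S_{A_2}$ is dual to the $\psi_2\omega$-part of the $p$-ramified Iwasawa module. By Kummer duality, the latter has invariants $\lambda_{\psi_2^{-1}}$ and $\mu_{\psi_2^{-1}}$.

**Proposition (2.2)** *The group $S_A$ is cotorsion with $\mu(S_A)=0$ if and only if $\mu_{\psi_1}=\mu_{\psi_2^{-1}}=0$. In that case*

$$\lambda(S_A)+\lambda(\mathscr P(A))=\lambda_{\psi_1}+\lambda(\mathscr P(A_1))+\lambda_{\psi_2^{-1}}+\lambda(\mathscr P(A_2)).\tag{1}$$

*Proof.* There is an exact sequence $0\to A'[\pi]\to A[\pi]\to A''[\pi]\to0$, where $A',A''$ are $A_1,A_2$ in some order. At each $v\mid p$, the factor $A_2[\pi]$ is ramified and $A_1[\pi]$ is not. In either order, the sequence therefore identifies $D_v[\pi]$ with $A_1[\pi]$. Since $H^0(\mathcal G,A''[\pi])=0$, we get an exact sequence

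$$0\to S^\Sigma_{A'[\pi]}\to S^\Sigma_{A[\pi]}\to S^\Sigma_{A''[\pi]}.\tag{2}$$

By Proposition (2.1), it suffices to show that the last map is onto whenever $S^\Sigma_{A'[\pi]}$ is finite.

Assume that it is finite. Then $H^1(\mathcal G,A')$ is an extension of two divisible groups, and $H^2(\mathcal G,A')=0$. Hence $H^2(\mathcal G,A'[\pi])=0$. Any element of $S^\Sigma_{A''[\pi]}$ therefore lifts to some $x\in H^1(\mathcal G,A[\pi])$.

If $A'=A_2$, then $x$ already satisfies the local conditions. If $A'=A_1$, then the local images of $x$ define an element of $\mathcal H_p(A_1)[\pi]$. The map $H^1(\mathcal G,A_1)\to\mathcal H_p(A_1)$ is onto with divisible kernel. So this element comes from a class

$$x'\in H^1(\mathcal G,A_1)[\pi]=H^1(\mathcal G,A_1[\pi]).$$

The map $H^1(I_v,A_1[\pi])\to H^1(I_v,A_1)$ is injective, so $x-x'$ is a lift lying in $S^\Sigma_{A[\pi]}$. ∎

**Corollary (2.3)** *Let $p\ge5$ and $A=E[p^\infty]$, so that $\psi_1=\psi$ and $\psi_2=\psi^{-1}$. If $\mu_\psi=0$, then $\lambda_E^{\rm alg}=2\lambda_\psi+s_E$.*

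*Proof.* Let $s_{\mathfrak q}$ be the number of primes of $F_\infty$ above $\mathfrak q$. The factor at $\mathfrak q$ in $\mathscr P(\cdot)$ has $\lambda$-invariant equal to $s_{\mathfrak q}$ times the number of Frobenius eigenvalues congruent to $N\mathfrak q$. We compare the contributions of $\mathfrak q$ to the two sides of (1).

At a good prime they are equal. At an additive prime both residual characters are ramified, because $p\geq5$, and all three factors are $1$. At a multiplicative prime, $A$ has the single eigenvalue $a=\pm1$, while $A_1$ and $A_2$ have the eigenvalues $a$ and $aN\mathfrak q$ modulo $p$, in some order. The right side thus has an excess of $s_{\mathfrak q}$ if $a=1$, and no excess if $a=-1$. ∎

## 3 Congruences for $p$-adic L-functions

From now on $2\le d\le p-2$, and $f$ is as in Theorem (1.2), of level $\mathfrak N$. We fix an isomorphism $\mathbb C\cong\mathbb C_p$. Let $\mathfrak d$ and $D_F$ be the different and discriminant of $F$. We take $\mathcal O$ to contain $\sqrt{D_F}$, the Hecke eigenvalues of $f$, and the values of $\psi_1,\psi_2$. Put $W=W(\overline{\mathbb F}_p)$, and let $R\subset\mathbb C_p$ be the ring generated by $\mathcal O$ and $W$. It is a discrete valuation ring with uniformizer $\pi$.

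Let $V$ be the Galois representation attached to $f$, and let $A=V/T$. Its Euler factors away from $p$ are those of $f$. At $v\mid p$ it has an unramified quotient on which Frobenius acts by the unit root $\alpha_v$. For these facts see [Wil88] and [Tay89]. Section 2 therefore applies to $A$, and

$$\alpha_v\equiv\psi_1(v)\pmod\pi.\tag{3}$$

Fix $\Sigma$ as in section 2. It is nonempty, since $F\neq\mathbb Q$.

### Canonical periods

Let $\mathbb A_f$ be the finite adeles of $F$. For an ideal $\mathfrak n$ prime to $p$, let $U_{\mathfrak n}\subset GL_2(\widehat{\mathcal O}_F)$ be the group of matrices with bottom row congruent to $(0,1)$ modulo $\mathfrak n$. Put

$$Y_{\mathfrak n}=GL_2(F)\backslash(\mathbb C-\mathbb R)^d\times GL_2(\mathbb A_f)/U_{\mathfrak n}.$$

Complex conjugation in the coordinate $z_\sigma$ defines an involution $\iota_\sigma$ of $Y_{\mathfrak n}$, which commutes with the Hecke correspondences. Put $e^+=\prod_\sigma(1+\iota_\sigma)/2$.

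A modular form $h$ of parallel weight $2$ is the same thing as a holomorphic $d$-form $\omega_h$ on $Y_{\mathfrak n}$. Let $\mathfrak H$ be the upper half plane. On $\mathfrak H^d\times\{\left(\begin{smallmatrix}y&x\\0&1\end{smallmatrix}\right)\}$ we have

$$\omega_h=(2\pi i)^d|y|\Big(a_0(y,h)+\sum_{\xi\gg0}a(\xi y\mathfrak d,h)\,\mathbf e(\xi x)\,e^{2\pi i\,\mathrm{tr}(\xi z)}\Big)dz,\tag{4}$$

where $\mathbf e$ is the finite part of the standard additive character. We put $L(h,s)=\sum a(\mathfrak a,h)N\mathfrak a^{-s}$.

Besides the Hecke operators $T_{\mathfrak l}$ and $U_{\mathfrak q}$, we use the operator $V_{\mathfrak q}$, which multiplies $L(h,s)$ by $N\mathfrak q^{-s}$. It is $N\mathfrak q^{-1}$ times the pullback along the map $Y_{\mathfrak n\mathfrak q}\to Y_{\mathfrak n}$ given by right multiplication by $\mathrm{diag}(\varpi_{\mathfrak q}^{-1},1)$.

For sufficiently divisible $\mathfrak n$, the variety $Y_{\mathfrak n}$ has a smooth model over $\mathbb Z_p$ on which the cusps at infinity are rational. It has a smooth projective toroidal compactification $X$, whose boundary $D$ is a relative divisor with simple normal crossings. The $q$-expansion principle says that $\omega_h$ lies in $H^0(X,\Omega^d(\log D))\otimes\mathcal O$ exactly when all the $a_0(y,h)$ and $a(\mathfrak a,h)$ lie in $\mathcal O$. See [Rap78], [DT04] and [Dim05]. We choose the cone decompositions so that the degeneracy maps used below extend to the compactifications.

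There is a Hecke-stable decomposition ([Har87]; [Fre90, Chapter III])

$$H^d(Y_{\mathfrak n},\mathbb C)=H_{\rm cusp}\oplus H_{\rm univ}\oplus H_{\rm Eis}.\tag{5}$$

Here $H_{\rm univ}$ is spanned by the classes of invariant forms. The space $H_{\rm Eis}$ is spanned by the $[\omega_h]$ with $h$ a holomorphic Eisenstein series. A class in $H_{\rm Eis}$ is determined by its integrals over the horospherical $d$-tori at the cusps, because these integrals give the constant terms of $h$.

We use the following two lattices:

$$H(\mathfrak n)=H^d(Y_{\mathfrak n},\mathcal O)/\text{torsion},\qquad M(\mathfrak n)=\big(H^d(X,\Omega^\bullet(\log D))\otimes\mathcal O\big)/\text{torsion}.$$

Let $\mathcal{MF}$ be the category of Fontaine–Laffaille modules that are finitely generated over $\mathbb Z_p$ and have weights in $[0,d]$. It is abelian, with kernels and cokernels computed on the underlying modules. Since $d\le p-2$, there is an exact covariant functor $\mathbf T$ from $\mathcal{MF}$ to $G_{\mathbb Q_p}$-modules [FL82]. For torsion-free $M$ it is given by

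$$\mathbf T(M)=t^{-d}\,\mathrm{Fil}^d(A_{\rm cris}\otimes M)^{\varphi=p^d},$$

where $t$ is the period attached to $(e^{2\pi i/p^n})_n$. If moreover $\mathrm{Fil}^dM=M$, then $\varphi/p^d$ is bijective on $M$. In that case

$$W\otimes\mathbf T(M)=t^{-d}(W\otimes M).\tag{6}$$

**Theorem (3.1) (Faltings)** *The lattice $M(\mathfrak n)$ is an object of $\mathcal{MF}$, and $\mathrm{Fil}^dM(\mathfrak n)=H^0(X,\Omega^d(\log D))\otimes\mathcal O$ is a direct summand of it. The crystalline comparison isomorphism identifies $\mathbf T(M(\mathfrak n))$ with $H(\mathfrak n)$. After inverting $p$, this isomorphism commutes with pullbacks, with traces along finite étale maps, and with residues along the strata of $D$.*

See [Fal89, Theorem 5.3], and [Dim05, section 5] for the case of Hilbert modular varieties. For the rational compatibilities, see also [DN18] and [Niz20].

Suppose that a subspace of the cohomology is the common kernel of some $K$-linear combinations of Hecke correspondences. After multiplication by a power of $p$, these combinations are endomorphisms of $M(\mathfrak n)$ in $\mathcal{MF}$. By exactness, the intersections of the subspace with $M(\mathfrak n)$ and with $H(\mathfrak n)$ correspond under $\mathbf T$.

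Fix a sufficiently divisible multiple $\mathfrak n_0$ of $\mathfrak N$, prime to $p$. Consider the classes of level $\mathfrak n_0$ that come from level $\mathfrak N$ and have the Hecke eigenvalues of $f$. They form lattices $M_f\subset M(\mathfrak n_0)$ and $H_f=\mathbf T(M_f)\subset H(\mathfrak n_0)$ of rank $2^d$, and $\omega_f\in M_f$.

The module $e^+H_f$ has rank one. Choose a generator $\delta_f$, and define the canonical period $\Omega_f$ by

$$e^+[\omega_f]=\Omega_f\,\delta_f.\tag{7}$$

Proposition (3.3) will show that $\Omega_f$ is independent of $\mathfrak n_0$ up to a unit.

### The Eisenstein class

Choose a prime $\mathfrak c\notin\Sigma$ with $\mathfrak c\nmid p$. Let $P_{\mathfrak q}$ be the Euler polynomial of $f$ at $\mathfrak q$. Put

$$\Theta=\big(1-\psi_2(\mathfrak c)N\mathfrak c^2\,V_{\mathfrak c}\big)\prod_{\mathfrak q\in\Sigma}P_{\mathfrak q}(V_{\mathfrak q}),\qquad f^*=\Theta f.$$

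By [Shi78, Proposition 3.4], there is a holomorphic Eisenstein series of weight $2$ with Dirichlet series $L(\psi_1,s)L(\psi_2,s-1)$. Modify it in the same way, using its own Euler polynomials, and call the result $G$. Then

$$\begin{aligned}L(f^*,s)&=(1-\psi_2(\mathfrak c)N\mathfrak c^{2-s})\,L^\Sigma(f,s),\\ L(G,s)&=(1-\psi_2(\mathfrak c)N\mathfrak c^{2-s})\,L^\Sigma(\psi_1,s)L^\Sigma(\psi_2,s-1),\end{aligned}\tag{8}$$

where the superscript $\Sigma$ removes the Euler factors at $\Sigma$.

Fix a level $\mathfrak n$, prime to $p$, at which $G$ is defined and for which $\Theta$ is an $\mathcal O$-linear combination of pullbacks along maps $Y_{\mathfrak n}\to Y_{\mathfrak n_0}$. We abbreviate $Y_{\mathfrak n},U_{\mathfrak n},H(\mathfrak n),M(\mathfrak n)$ to $Y,U,H,M$.

Fix also one prime $\mathfrak q\in\Sigma$. The form $U_{\mathfrak q}G$ has no nonconstant Fourier coefficients, so it is zero. Let $H_G\subset H$ and $M_G\subset M$ consist of the classes that are killed by $U_{\mathfrak q}$ and have the same eigenvalues as $G$ for all $T_{\mathfrak l}$ with $\mathfrak l\nmid\mathfrak np$. Then $H_G=\mathbf T(M_G)$. Put

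$$\delta_G=(2\pi i)^{-d}[\omega_G]\in H_G\otimes_{\mathcal O}\mathbb C .$$

Let $B$ be the upper triangular subgroup of $GL_2$, and let $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

**Lemma (3.2)**

*(a) The constant term of $G$ vanishes on $B(\mathbb A_f)U$ and on $B(\mathbb A_f)wU$.*

*(b) We have $H_G\otimes_{\mathcal O}\mathbb C\subset H_{\rm Eis}$ and $\mathrm{Fil}^dM_G=M_G$.*

*(c) We have $e^+\delta_G=\delta_G$.*

*(d) We have $\omega_G\in M_G$, $\omega_G\notin\pi M_G$, and $\omega_G-\Theta\omega_f\in\pi M$.*

*Proof.* For $s\in\{\pm\}^d$, let $\mathfrak H^s$ be the corresponding component of $(\mathbb C-\mathbb R)^d$. Write $(2\pi i)^dc_s(g)\,dz$ for the constant term of $\omega_G$ on $\mathfrak H^s\times\{g\}$. For $b\in B$, let $b_1,b_2$ be the diagonal entries.

The function $c_+$ is a finite sum of functions that transform on the left under $B(\mathbb A_f)$ by characters $\theta_1(b_1)\theta_2(b_2)|b_1/b_2|$, where $\theta_1,\theta_2$ are ray class characters. On such a summand, $T_{\mathfrak l}$ acts by $\theta_1(\mathfrak l)+\theta_2(\mathfrak l)N\mathfrak l$. Comparison with the eigenvalues of $G$ gives $\theta_i=\psi_i$. Thus

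$$c_+(bg)=\psi_1(b_1)\psi_2(b_2)\,|b_1/b_2|\,c_+(g).\tag{9}$$

Choose $\beta\in F^\times$ with signs $s$, and let $\beta_f$ be its image in $\mathbb A_f^\times$. The form $\omega_G$ is invariant under $\mathrm{diag}(\beta,1)$, and $\psi_1$ is totally odd. Hence

$$c_s(g)=N(\beta)\,c_+(\mathrm{diag}(\beta_f,1)g)=\mathrm{sgn}\,N(\beta)\cdot\psi_1(\beta_f)\,c_+(g)=c_+(g).\tag{10}$$

For (a), it now suffices to show that $c_+(1)=c_+(w)=0$. By (9), the operator $U_{\mathfrak q}$ multiplies $c_+(1)$ by the nonzero idelic value $\psi_1(\varpi_{\mathfrak q})$. So $c_+(1)=0$.

Formula (9) also holds for the Eisenstein series before the factor at $\mathfrak c$ is applied. It shows that $V_{\mathfrak c}$ multiplies the constant term at $w$ by $\psi_2(\mathfrak c)^{-1}N\mathfrak c^{-2}$. The factor at $\mathfrak c$ therefore kills that constant term.

For (b), use (5). No cuspidal class has the eigenvalues of $G$. On $H_{\rm univ}$, the operator $U_{\mathfrak q}$ is $N\mathfrak q$ times a permutation of the components, so it is invertible. Thus $H_G\otimes\mathbb C$ lies in $H_{\rm Eis}$, which is contained in $\mathrm{Fil}^d$.

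For (c), note that $\iota_\sigma$ preserves the real coordinates. By (10), the class $\iota_\sigma\delta_G-\delta_G$ has integral zero over every horospherical torus. It belongs to $H_G\otimes\mathbb C\subset H_{\rm Eis}$, so it is zero.

For (d), compare the two Euler products in (8). Their factors away from $p$ are congruent modulo $\pi$ by the hypothesis on $f$. Their factors above $p$ are congruent by (3). Moreover $a_0(y,G)=0$ by (a), and $a(\mathcal O_F,G)=1$. The $q$-expansion principle, part (b) and Theorem (3.1) now give all three assertions. ∎

**Proposition (3.3)** *The class $\delta_G$ lies in $H\otimes_{\mathcal O}R$ and is not divisible by $\pi$ there. For some $u\in R^\times$,*

$$\delta_G\equiv u\,\Theta\delta_f\pmod{\pi(H\otimes_{\mathcal O}R)}.$$

*Proof.* By Lemma (3.2)(b) and (6), multiplication by $t^{-d}$ gives an isomorphism $W\otimes_{\mathbb Z_p}M_G\cong W\otimes_{\mathbb Z_p}H_G$. Extend scalars along $W\otimes_{\mathbb Z_p}\mathcal O\to R$ to obtain

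$$\kappa:M_G\otimes_{\mathcal O}R\xrightarrow{\ \sim\ }H_G\otimes_{\mathcal O}R .$$

We claim that $\kappa(\omega_G)=\delta_G$. Consider a point where $d$ branches of $D$ meet. The small $d$-torus around it is a horospherical torus, and every cusp has such points. Trivialize $\mathbb Z_p(1)$ by $(e^{2\pi i/p^n})_n$. The étale residue at the point is then evaluation on this torus.

By compatibility with residues, the value of $\kappa(\omega_G)$ on the torus is the algebraic residue of $\omega_G$. By Cauchy's formula, so is the value of $\delta_G$. Both classes lie in $H_{\rm Eis}$, and the claim follows.

Thus $\delta_G$ is integral. By Lemma (3.2)(d), it is not divisible by $\pi$ in $H_G\otimes R$. Since $H_G$ is saturated in $H$, it is not divisible by $\pi$ in $H\otimes R$ either.

Now form, in the category $\mathcal{MF}$,

$$M'=\ker\big(M_G\to M/(\Theta M_f+\pi M)\big).$$

Exactness of $\mathbf T$ gives

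$$\mathbf T(M')=H_G\cap(\Theta H_f+\pi H).$$

The module $M'$ is torsion-free and satisfies $\mathrm{Fil}^dM'=M'$. Applying (6) to it, we find that $\kappa(M'\otimes R)=\mathbf T(M')\otimes R$.

By Lemma (3.2)(d), we have $\omega_G\in M'$. Hence $\delta_G=\Theta x+\pi x'$ for some $x\in H_f\otimes R$ and $x'\in H\otimes R$. Apply $e^+$, which is integral, commutes with $\Theta$, and fixes $\delta_G$. Writing $e^+x=u\delta_f$, we get the congruence. Since $\delta_G$ is nonzero modulo $\pi$, the element $u$ is a unit. ∎

### Toric cycles

We use the cycles of Manin [Man76], in adelic form as in [Dim13]. Let $\rho$ be a nontrivial character of $\Gamma$ of finite order. We view it as an idele class character with $\rho(\varpi_{\mathfrak l})=\rho(\gamma_{\mathfrak l})$ for $\mathfrak l\nmid p$. It is totally even. Since $p$ is unramified in $F$, its conductor is $p^n\mathcal O_F$ for some $n$.

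Write $y_p$ for the part of an idele $y$ above $p$, extended by zero to an adele. Define

$$\tau(\rho)=\rho(\mathfrak d)^{-1}\sum_{a\in(\mathcal O_F/p^n)^\times}\rho_p(a)\,\mathbf e(a_pp^{-n}),$$

where $\rho_p$ is the product of the local components of $\rho$ above $p$.

Let $U(p^n)$ be the group of elements of $\widehat{\mathcal O}_F^\times$ that are congruent to $1$ modulo $p^n$. Put

$$C_n=F_+^\times\backslash\big(\mathbb R_{>0}^d\times\mathbb A_f^\times\big)/U(p^n),\qquad j:C_n\to Y,\quad j(\eta,y)=\Big(i\eta,\begin{pmatrix}y&y_pp^{-n}\\0&1\end{pmatrix}\Big).$$

The components $C_{n,c}$ of $C_n$ are indexed by the narrow ray classes $c$ modulo $p^n$. They are oriented by $\mathbb R^d_{>0}$. The function $r=|y|\prod_\sigma\eta_\sigma$ exhibits each component as the product of $\mathbb R_{>0}$ with the $(d-1)$-torus $S_c=C_{n,c}\cap\{r=1\}$. We orient $S_c$ as the boundary of $\{r\le1\}$. Put

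$$Z_\rho=\sum_c\rho(c)\,j_*C_{n,c},\qquad S_\rho=\sum_c\rho(c)\,S_c .$$

For $\epsilon\in\{1,w\}$, put

$$Y^\epsilon=B(F)\backslash(\mathbb C-\mathbb R)^d\times B(\mathbb A_f)\,\epsilon\, U/U .$$

This space maps to $Y$. It carries the flow $\mathrm{Im}\,z\mapsto\lambda\,\mathrm{Im}\,z$, which moves toward the cusps as $\lambda\to\infty$.

Multiplying the formula for $j$ on the left by $\epsilon$ gives a lift $j^\epsilon:C_n\to Y^\epsilon$. For $\epsilon=w$, this uses the Iwasawa decomposition at $p$, where $U$ is maximal. Along $j^1$ the flow increases $r$, and along $j^w$ it decreases $r$.

Call a closed $d$-form on $Y$ *admissible* if its pullbacks to $Y^1$ and $Y^w$ decay exponentially under the flow, uniformly on compact sets. The forms $\omega_{f^*}$ and $e^+\omega_{f^*}$ are admissible because $f^*$ is cuspidal. The form $\omega_G$ is admissible by Lemma (3.2)(a).

**Lemma (3.4)** *For $h=f^*$ and for $h=G$,*

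$$\int_{Z_\rho}\omega_h=(-1)^dD_F\,\tau(\rho)\,L(h,\rho,1).$$

*Moreover, $e^+\omega_{f^*}$ and $\omega_{f^*}$ have the same integral over $Z_\rho$.*

*Proof.* Insert a factor $r^s$ in the integral. By admissibility, the result is an entire function of $s$. For large $\mathrm{Re}\,s$, unfolding the sum over $\xi$ in (4) gives

$$(-1)^d\big((2\pi)^{-s}\Gamma(s+1)\big)^d\sum_{y\in\mathbb A_f^\times/U(p^n)}\rho(y)\,|y|^{s+1}a(y\mathfrak d,h)\,\mathbf e(y_pp^{-n}).$$

The terms with $y_p$ not integral are zero. Those with $y_p$ integral but not a unit cancel, because $\rho$ has conductor exactly $p^n$. The remaining terms sum to $D_F^{s+1}\tau(\rho)L(h,\rho,s+1)$. Now put $s=0$.

For the last assertion, choose $\beta\in F^\times$ negative exactly at $\sigma$. Then

$$\iota_\sigma\, j(\eta,y)=j\big((|\sigma'\beta|\,\eta_{\sigma'})_{\sigma'},\ \beta_fy\big).$$

This map of $C_n$ preserves the orientation, and $\rho(\beta_f)=1$. Hence $Z_\rho$ is fixed by each $\iota_\sigma$. ∎

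**Proposition (3.5)** *If the order of $\rho$ is sufficiently large, there is a class $\widetilde Z_\rho\in H_d(Y,\mathbb Z_{(p)}[\rho])$ such that*

$$\langle[\phi],\widetilde Z_\rho\rangle=\int_{Z_\rho}\phi$$

*for every admissible form $\phi$.*

*Proof.* The main point is to show that

$$j^\epsilon_*S_\rho=0\quad\text{in }H_{d-1}(Y^\epsilon,\mathbb Z_{(p)}[\rho]),\qquad\epsilon=1,w,\tag{11}$$

even though this group may have torsion.

Choose a rational prime $\ell\ne p$ with $\ell\equiv1\pmod{\mathfrak n}$. Let $\ell_\ell$ be the idele equal to $\ell$ above $\ell$ and to $1$ elsewhere. Every point of $Y^\epsilon$ has a representative $(z,g)$ in which $g$ is upper triangular above $\ell$. For such a representative, put

$$\nu(z,g)=\big(z,\ g\cdot\mathrm{diag}(\ell_\ell^{-1},1)\big).$$

This defines a map $\nu:Y^\epsilon\to Y^\epsilon$. Indeed, moving an integral upper triangular matrix past $\mathrm{diag}(\ell_\ell^{-1},1)$ multiplies its upper right entry by $\ell$, so the matrix stays integral.

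We first show that $\nu$ has finite order on $H_{d-1}(Y^\epsilon,\mathbb Z_{(p)})$. The space $Y^\epsilon$ has finitely many components. Since $F$ is dense in $\mathbb A_f$, each is the image of $\mathfrak H^d\times\{a\epsilon\}$ for a diagonal matrix $a$. It has the form $(\mathfrak b\rtimes\mathcal U)\backslash\mathfrak H^d$, where $\mathfrak b$ is a fractional ideal and $\mathcal U$ has finite index in the totally positive units.

Multiply the formula for $\nu$ on the left by $\mathrm{diag}(\ell,1)\in B(F)$, and use $\ell\equiv1\pmod{\mathfrak n}$. This shows that $\nu$ preserves each component and acts on it by $z\mapsto\ell z$.

By the Hochschild–Serre spectral sequence, $H_{d-1}$ of the component has a filtration by subquotients of

$$H_{d-1-i}\big(\mathcal U,\ \textstyle\bigwedge^i\mathfrak b\otimes\mathbb Z_{(p)}\big),\qquad0\le i\le d-1 .$$

The map $\nu$ acts on the $i$-th piece by $\ell^i$. For $0<i<d$, Dirichlet's unit theorem shows that no product of $i$ distinct real embeddings is trivial on $\mathcal U$. The pieces with $i>0$ are therefore finite.

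Thus $\nu$ is an automorphism of the finitely generated module $H_{d-1}(Y^\epsilon,\mathbb Z_{(p)})$, and it is the identity modulo torsion. Such automorphisms form a finite group. So $\nu^m$ acts trivially for some $m\ge1$, which we may take to be the same for both $\epsilon$. This $m$ does not depend on $\rho$.

Next we compute the effect of $\nu$ on the cycles. From the definitions,

$$\nu\, j^1(\eta,y)=j^1(\eta,y\ell_\ell^{-1}),\qquad\nu\, j^w(\eta,y)=j^w(\eta,y\ell_\ell).$$

For the second formula, note that the upper triangular representative above $\ell$ is $\mathrm{diag}(1,y_\ell)$. Note also that the central element $\ell_\ell$ lies in $F^\times U$, and so acts trivially.

It follows that the homology class of $j^\epsilon_*S_c$ is unchanged when $c$ is multiplied by $\ell_\ell^m$. The element $\gamma_{\ell\mathcal O_F}$ has infinite order in $\Gamma$. Hence $\rho(\ell_\ell^m)\ne1$ once the order of $\rho$ is large. Then $\rho$ sums to zero over each coset of the subgroup generated by $\ell_\ell^m$ in the ray class group. This proves (11).

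Choose smooth $d$-chains $B^\epsilon$ in $Y^\epsilon$, with coefficients in $\mathbb Z_{(p)}[\rho]$, such that $\partial B^\epsilon=j^\epsilon_*S_\rho$. Their images in $Y$ have the same boundary. So the image of $B^w-B^1$ is a cycle, and we let $\widetilde Z_\rho$ be its class.

Let $\phi$ be admissible. Push $B^\epsilon$ along the flow and apply Stokes' theorem. The integral over the displaced chain tends to zero, and we obtain

$$\int_{B^w}\phi=\int_{Z_\rho\cap\{r\le1\}}\phi,\qquad\int_{B^1}\phi=-\int_{Z_\rho\cap\{r\ge1\}}\phi .$$

Subtracting gives the result. ∎

### $p$-adic L-functions

Put $\alpha=\prod_{v\mid p}\alpha_v$. The $p$-adic L-function of $f$ is the element $\mathscr L(f)\in\Lambda\otimes\mathbb Q_p$ such that

$$\rho(\mathscr L(f))=\alpha^{-n}\,\tau(\rho)\,\frac{L(f,\rho,1)}{\Omega_f}\tag{12}$$

for every nontrivial $\rho$ of conductor $p^n$. For its existence see [Man76] and [Dim13]. If $f$ corresponds to $E$, we choose $\delta_f$ with coefficients in $\mathbb Z_{(p)}$ and put $\mathscr L(E)=\mathscr L(f)$.

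By Deligne and Ribet [DR80], there are elements $\mathscr L_1,\mathscr L_2\in\Lambda$ such that, for nontrivial $\rho$,

$$\rho(\mathscr L_1)=L(\psi_1^{-1}\rho^{-1},0),\qquad\rho(\mathscr L_2)=L(\psi_2\rho,0).$$

They are integral because $\psi_1^{-1}\omega$ and $\psi_2\omega$ are nontrivial characters of order prime to $p$. By Wiles [Wil90, Theorems 1.2 and 1.4], the invariants of $\mathscr L_1$ are $\lambda_{\psi_1},\mu_{\psi_1}$, and those of $\mathscr L_2$ are $\lambda_{\psi_2^{-1}},\mu_{\psi_2^{-1}}$.

**Theorem (3.6)** *We have $\mathscr L(f)\in\Lambda$. If $\mathfrak f$ is the conductor of $\psi_1$, then for some $u'\in R^\times$,*

$$\mathscr P(A)\,\mathscr L(f)\equiv u'\gamma_{\mathfrak f}\cdot\mathscr P(A_1)\mathscr L_1\cdot\mathscr P(A_2)\mathscr L_2\pmod{\pi R[[\Gamma]]}.\tag{13}$$

*Proof.* Let $\rho$ have large order. Pair the congruence of Proposition (3.3) with $\widetilde Z_\rho$. By (7), Lemma (3.4) and Proposition (3.5), we get

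$$(2\pi i)^{-d}\,\tau(\rho)L(G,\rho,1)\equiv u\,\tau(\rho)\frac{L(f^*,\rho,1)}{\Omega_f}\pmod{\pi R[\rho]},\tag{14}$$

and both sides lie in $R[\rho]$.

The character $\psi_1\rho$ is totally odd, with conductor $\mathfrak fp^n$. Its Gauss sum is $\psi_1(p\mathcal O_F)^n\rho(\mathfrak f)$ times the product of the Gauss sums of $\psi_1$ and $\rho$. The Gauss sum of $\rho$, multiplied by $\tau(\rho)$, is $p^{nd}$. The functional equation therefore gives

$$(2\pi i)^{-d}\,\tau(\rho)L(\psi_1\rho,1)=u_0\,\psi_1(p\mathcal O_F)^n\rho(\mathfrak f)\,L(\psi_1^{-1}\rho^{-1},0).$$

Here $u_0$ is, up to sign, the Gauss sum of $\psi_1$ divided by $2^dN\mathfrak f\sqrt{D_F}$. It lies in $R^\times$ and does not depend on $\rho$. By (3), we also have $\alpha\equiv\psi_1(p\mathcal O_F)\pmod\pi$.

Take $u'=u_0/u$, and let $\Delta\in R[[\Gamma]]\otimes\mathbb Q_p$ be the difference of the two sides of (13). Put $\mathscr E=1-\psi_2(\mathfrak c)N\mathfrak c\,\gamma_{\mathfrak c}$. In view of (8) and (12), the congruence (14) says that

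$$\rho(\mathscr E\Delta)\in\pi R[\rho]$$

for all $\rho$ of large order.

Suppose that $\Delta\ne0$, and let $\pi^a$ be the exact power of $\pi$ dividing $\mathscr E\Delta$. By Weierstrass preparation, the valuation of $\rho(\mathscr E\Delta)$ tends to that of $\pi^a$ as the order of $\rho$ grows. Hence $a\ge1$. Since $\pi\nmid\mathscr E$, it follows that $\Delta\in\pi R[[\Gamma]]$, which is (13).

In particular, $\mathscr P(A)\mathscr L(f)$ is integral. Since $\pi\nmid\mathscr P(A)$, so is $\mathscr L(f)$. ∎

*Proof of Theorem (1.2).* The ring $R[[\Gamma]]/\pi$ is a domain, and the three elements $\mathscr P(\cdot)$ are nonzero in it. By (13), $\mu_f^{\rm anal}=0$ if and only if neither $\mathscr L_1$ nor $\mathscr L_2$ is divisible by $\pi$. By Wiles' theorem, this means that $\mu_{\psi_1}=\mu_{\psi_2^{-1}}=0$. By Proposition (2.2), the same condition is equivalent to $\mu_f^{\rm alg}=0$.

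When the condition holds, take $\lambda$-invariants in (13). This shows that $\lambda_f^{\rm anal}$ satisfies the same equation (1) as $\lambda_f^{\rm alg}=\lambda(S_A)$. So the two are equal. ∎

*Proof of Theorem (1.1).* The two composition factors of $E[p]$ have product $\omega$. Since $E$ is ordinary, exactly one of them is ramified at each $v\mid p$. Under either hypothesis on the kernel, the totally odd factor $\psi$ is therefore unramified above $p$. Apply Theorem (1.2) with $\psi_1=\psi$ and $\psi_2=\psi^{-1}$. Since $p\ge5$, the value of $\lambda$ is given by Corollary (2.3). ∎

*Proof of Corollary (1.3).* Section 2 places no restriction on the degree of the field. Applied over $F'$, it shows that the algebraic $\mu$-invariant is zero.

Let $\chi$ be a character of $\mathrm{Gal}(F'/F)$. The newform $f\otimes\chi$ satisfies the hypotheses of Theorem (1.2). Its characters $\psi_1,\psi_2$ cut out subfields of $F'F_\psi$, so the relevant classical $\mu$-invariants vanish. Hence each $f\otimes\chi$ has $\mu^{\rm anal}=0$ and $\lambda^{\rm alg}=\lambda^{\rm anal}$.

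It remains to sum over $\chi$. The analytic invariants add by definition. The algebraic $\lambda$-invariants add by Shapiro's lemma, because $\mathrm{Ind}_{F'}^FA$ is isogenous to $\bigoplus_\chi A\otimes\chi$ and $\lambda$ is an isogeny invariant. ∎

*Proof of Corollary (1.4).* Suppose that $L(E/F,\rho,1)=0$. By (12), the distinguished polynomial of $\mathscr L(E)$ then has a root $\zeta-1$, with $\zeta$ of order $p^m$. This polynomial has coefficients in $\mathbb Z_p$, so its degree is at least $(p-1)p^{m-1}$. By Theorem (1.1), its degree is $2\lambda_\psi+s_E$, a contradiction. ∎
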